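# A short proof of duality for algebraic quantum hypergroups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Delvaux and Van Daele showed that the dual of an algebraic quantum hypergroup is an object of the same kind, and that dualizing twice returns the original one. We prove both statements, including the involutive case, directly from the axioms. The antipode axiom is read as a formula for the adjoint of a convolution operator. A short argument with one-sided ideals then replaces the modular theory on which the original proof rests.

## 0. Introduction

Transposing the structure maps of a finite-dimensional Hopf algebra gives another Hopf algebra. In infinite dimensions the full linear dual is too large for this. Van Daele [VD2] restored the symmetry for regular multiplier Hopf algebras $A$ with a left integral $\varphi$, by keeping only the functionals $\varphi(\,\cdot\,a)$. Delvaux and Van Daele [D-VD, Theorems 3.11 and 3.12] extended this duality to *algebraic quantum hypergroups*, where the coproduct need not be multiplicative. Their result remains the basis of current work, see [AS-V, Theorem 2.4].

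The main difficulty is to show that the space of functionals $\varphi(\,\cdot\,a)$ is stable under the antipode and equals the space of functionals $\varphi(a\,\cdot\,)$. In finite dimensions, treated separately in [L-VD], this is automatic. In [D-VD] it comes at the end of a chain of results: local units, the behaviour of the coproduct under the antipode, the right integral, uniqueness of integrals, the modular element, the scaling constant and the modular automorphisms. The recent account [VD4] for algebraic quantum groups also develops the modular theory before the dual.

We take a shorter route. The antipode axiom says that composing a functional with the antipode amounts to taking the adjoint of its convolution operator. Hence the two spaces above are left ideals for convolution. Since adjoints reverse products, their images under the antipode are right ideals. Each of these right ideals contains a left unit for any given element of either left ideal, and this forces all the spaces to coincide. Afterwards one computation gives the regularity of the dual coproduct, and the other axioms are read off from a few short identities. We need no local units in $A$, right integral, modular data, Sweedler notation or leg numbering. Uniqueness of the integral becomes a corollary.

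Several ingredients have earlier sources. The structure maps of the dual are those of [VD2] and [D-VD]. Lemma 1.3(i) and the formulas (6) and (9) have counterparts in Lemma 1.8, Proposition 3.3 and the proof of Theorem 3.11 of [D-VD]. The adjoint formula is familiar for classical hypergroups [J]. Reduced functionals are studied in [VD5], and the Fourier transform in [VD3] and [L-VD]. Evaluating one convolution product in two ways is also the germ of the usual construction of the modular automorphism ([VD2], [D-VD, Proposition 2.6]). Our argument with ideals is modelled on the proof that the two rational parts of the dual of a semiperfect coalgebra agree [D-N-R, Chapter 3]. What we contribute is the proof that results from combining these ideas. None of the results just cited is assumed.

*Plan.* In *Section 1* we state the axioms and rewrite them in terms of slice maps. *Section 2* contains the main argument and produces the dual algebra. In *Section 3* we add the coproduct and prove duality (Theorem 3.3) and biduality (Theorem 3.4). *Section 4* has some closing remarks.

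*Conventions.* Algebras are associative, over $\mathbb C$, and possibly non-unital, with a non-degenerate product. The multiplier algebra of $A$ is $M(A)$. We use only the elementary facts that a multiplier is determined by its action on one side, that $A\otimes A$ is again non-degenerate, and that $M(A)\otimes M(A)\subseteq M(A\otimes A)$; see the appendix of [VD1]. We write $\iota$ for the identity map and $A'$ for the linear dual, which is an $A$-bimodule under
$$a\triangleright f=f(\,\cdot\,a),\qquad f\triangleleft a=f(a\,\cdot\,).$$
A functional $\chi$ is *faithful* if the bilinear form $(a,b)\mapsto\chi(ab)$ is non-degenerate on both sides.

## 1. The axioms and the slice maps

The following is Definition 1.10 of [D-VD], written out in full.

**1.1 Definition.** An *algebraic quantum hypergroup* is an algebra $A$ with a linear map $\Delta:A\to M(A\otimes A)$ subject to five conditions, for all $a,b,c\in A$.

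**(H1)** The elements $\Delta(a)(1\otimes b)$, $\Delta(a)(b\otimes1)$, $(1\otimes b)\Delta(a)$ and $(b\otimes1)\Delta(a)$ lie in $A\otimes A$.

By (H1), every $f\in A'$ gives *slice maps* from $A$ to $M(A)$,
$$\lambda_f(x)=(f\otimes\iota)\Delta(x),\qquad \rho_f(x)=(\iota\otimes f)\Delta(x).$$
For instance, $\lambda_f(x)b$ means $(f\otimes\iota)(\Delta(x)(1\otimes b))$.

**(H2)** $(a\otimes1\otimes1)(\Delta\otimes\iota)(\Delta(b)(1\otimes c))=(\iota\otimes\Delta)((a\otimes1)\Delta(b))(1\otimes1\otimes c)$.

**(H3)** There is a homomorphism $\varepsilon:A\to\mathbb C$, the *counit*, with $\lambda_\varepsilon=\rho_\varepsilon=\iota$.

**(H4)** There is a faithful *left integral* $\varphi$. A left integral is a non-zero functional with $\rho_\varphi(a)=\varphi(a)1$.

**(H5)** There is a linear anti-automorphism $S$ of $A$, the *antipode*, with
$$S\big((\iota\otimes\varphi)(\Delta(a)(1\otimes b))\big)=(\iota\otimes\varphi)((1\otimes a)\Delta(b)).$$

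One speaks of a *$^*$-algebraic quantum hypergroup* if in addition $A$ is a $^*$-algebra and $\Delta(a^*)=\Delta(a)^*$.

We fix such a pair $(A,\Delta)$. Call a functional *reduced* if it has the form $a\triangleright f_0$ or $f_0\triangleleft a$ with $f_0\in A'$ and $a\in A$. Its slice maps then take values in $A$, since
$$\lambda_{a\triangleright f_0}(x)=(f_0\otimes\iota)(\Delta(x)(a\otimes1)),\qquad \lambda_{f_0\triangleleft a}(x)=(f_0\otimes\iota)((a\otimes1)\Delta(x)),$$
and likewise for $\rho$. The *convolution* of reduced functionals $f,g$ is
$$f\star g=g\circ\lambda_f=f\circ\rho_g.\tag{1}$$
The two expressions agree. For example, if $f=a\triangleright f_0$ and $g=g_0\triangleleft b$, both send $x$ to $(f_0\otimes g_0)((1\otimes b)\Delta(x)(a\otimes 1))$.

By (H3) the counit is non-zero, and we fix $e\in A$ with $\varepsilon(e)=1$. Then $\varepsilon=e\triangleright\varepsilon=\varepsilon\triangleleft e$ is reduced, and (1) gives
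$$\varepsilon\circ\lambda_f=f\qquad\text{for reduced } f.\tag{2}$$

If $f=a\triangleright f_0$ or $f=f_0\triangleleft a$, put $f(1)=f_0(a)$. Applying any left integral $\varphi'$ to the formulas for $\lambda_f(x)$ above gives
$$\varphi'\circ\lambda_f=f(1)\,\varphi'.\tag{3}$$
In particular, the number $f(1)$ depends only on $f$.

Call a subspace of $A'$ *ample* if it equals $A\triangleright\chi$ or $\chi\triangleleft A$ for a faithful $\chi$. For $T=S^{\pm1}$ we have
$$(a\triangleright f)\circ T=(f\circ T)\triangleleft T^{-1}(a),\qquad (f\triangleleft a)\circ T=T^{-1}(a)\triangleright(f\circ T).\tag{4}$$
So composition with $T$ preserves the classes of reduced functionals, of faithful functionals and of ample subspaces.

**1.2 Example** ([D-VD, Example 1.11]). Let $H$ be a finite subgroup of a group $G$. Let $A$ consist of the finitely supported $H$-bi-invariant functions on $G$, with pointwise product and $\Delta(x)(p,q)=|H|^{-1}\sum_{h\in H}x(phq)$. Here $\varphi$ is summation over $G$ and $S(x)(p)=x(p^{-1})$. For $f=c\triangleright\varphi$ one finds $\lambda_f(x)(q)=\sum_p c(p)x(pq)$, a combination of left translates of $x$. This is the picture to keep in mind for the operators $\lambda_f$.

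The next lemma is the only place where (H2) is used.

**1.3 Lemma.**

(i) If $V$ is ample and $x\in A$, then $\lambda_f(x)=x$ for some $f\in V$.

(ii) If $f$, $g$ and $f\star g$ are reduced, then $\lambda_{f\star g}=\lambda_g\circ\lambda_f$.

**Proof:** An ample subspace separates the points of $A$. Hence, on a given finite-dimensional subspace of $A$, any functional agrees with one of its elements.

(i) Let $V=A\triangleright\chi$ and write $\Delta(x)(e\otimes1)=\sum p_i\otimes q_i$. Choose $f_0\in V$ agreeing with $\varepsilon$ on the $p_i$. Then $f=e\triangleright f_0$ lies in $V$, and $\lambda_f(x)=\lambda_{e\triangleright\varepsilon}(x)=x$. For $V=\chi\triangleleft A$, use $(e\otimes1)\Delta(x)$ and $f_0\triangleleft e$.

(ii) Let $h\in A\triangleright\varphi$. We claim that $\lambda_f(\rho_h(x))=\rho_h(\lambda_f(x))$ for all $x$. For $f=f_0\triangleleft a$, apply $f_0\otimes\iota\otimes\varphi$ to (H2). For $f=a\triangleright f_0$ and fixed $x$, the claim involves only finitely many values of $f_0$. We may therefore replace $f_0$ by some $\varphi\triangleleft b$. Then $f$ becomes $(a\triangleright\varphi)\triangleleft b$, and the first case applies.

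Now (1) gives
$$h\circ\lambda_{f\star g}=g\circ\lambda_f\circ\rho_h=g\circ\rho_h\circ\lambda_f=h\circ\lambda_g\circ\lambda_f,$$
and the functionals $h$ separate points. $\blacksquare$

## 2. First consequences of the antipode axiom

Axiom (H5) reads $S(\rho_{b\triangleright\varphi}(a))=\rho_{\varphi\triangleleft a}(b)$. Applying a reduced functional $f$ and using (1), we obtain
$$\varphi\big(\lambda_{f\circ S}(a)\,b\big)=\varphi\big(a\,\lambda_f(b)\big).\tag{5}$$
Thus, for the non-degenerate form $\varphi(ab)$, the operator $\lambda_f$ has left adjoint $\lambda_{f\circ S}$ and right adjoint $\lambda_{f\circ S^{-1}}$. In Example 1.2, this expresses that translation by $p$ is adjoint to translation by $p^{-1}$.

**2.1 Proposition.** We have $\varepsilon\circ S=\varepsilon$. For reduced $f$ and $a\in A$,
$$f\star(a\triangleright\varphi)=\lambda_{f\circ S^{-1}}(a)\triangleright\varphi,\qquad f\star(\varphi\triangleleft a)=\varphi\triangleleft\lambda_{f\circ S}(a).\tag{6}$$
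If $f$, $g$ and $f\star g$ are reduced and $T=S^{\pm1}$, then
$$(f\star g)\circ T=(g\circ T)\star(f\circ T).\tag{7}$$

**Proof:** By (1), the formulas (6) restate the two adjoint relations. Taking adjoints in $\lambda_\varepsilon=\iota$ and in Lemma 1.3(ii) gives
$$\lambda_{\varepsilon\circ S}=\iota,\qquad \lambda_{(f\star g)\circ T}=\lambda_{f\circ T}\circ\lambda_{g\circ T}.$$
Compose both equations with $\varepsilon$ and use (2) and (1). $\blacksquare$

We come to the step that replaces the modular theory.

**2.2 Proposition.** The spaces $A\triangleright\varphi$ and $\varphi\triangleleft A$ are equal, and composition with $S$ maps this space onto itself.

**Proof:** Let each of $K$ and $L$ be one of the two spaces, let $T=S^{\pm1}$, and let $g\in L$. We first note that

$(\dagger)$ every ample subspace $V$ contains an $f$ with $f\star g=g$.

Indeed, by (6) it suffices to apply Lemma 1.3(i) to $a$ and $V\circ S^{-1}$ if $g=a\triangleright\varphi$, and to $a$ and $V\circ S$ if $g=\varphi\triangleleft a$.

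Take such an $f$ in $V=K\circ T^{-1}$. Then $f\circ T\in K$, so (7) and (6) give
$$g\circ T=(g\circ T)\star(f\circ T)\in K.$$
Thus $L\circ T\subseteq K$. In the same way $K\circ T^{-1}\subseteq L$. So $L\circ S=K$ for all four choices of $K$ and $L$. $\blacksquare$

**2.3 Definition.** Denote this space by $\widehat A$. The *Fourier transform* is the linear bijection $F:A\to\widehat A$ given by $F(a)=(a\triangleright\varphi)\circ S^{-1}$. For $\omega\in\widehat A$ and $a\in A$, put
$$\widehat S(\omega)=\omega\circ S,\qquad \widehat\varepsilon(\omega)=\omega(1),\qquad \widehat\varphi(F(a))=\varepsilon(a).$$

By Proposition 2.2, $\widehat A$ is an $A$-sub-bimodule of $A'$.

**2.4 Proposition.** The space $\widehat A$ is a non-degenerate algebra under $\star$. The map $\widehat S$ is an anti-automorphism, $\widehat\varepsilon$ is a homomorphism and $\widehat\varphi$ is faithful. For $a,x\in A$ and $\omega,\eta\in\widehat A$ we have
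$$F(a)\star\eta=F(\lambda_\eta(a)),\qquad F(a)\triangleleft S(x)=F(xa),\tag{8}$$
$$\widehat\varphi(F(a)\star\eta)=\eta(a),\qquad \widehat\varphi(\omega\triangleleft x)=\varepsilon(x)\,\widehat\varphi(\omega).\tag{9}$$

**Proof:** By (6), $\widehat A$ is closed under $\star$. Lemma 1.3(ii) gives associativity, and together with (3) it shows that $\widehat\varepsilon$ is a homomorphism. The claim about $\widehat S$ is (7) and Proposition 2.2.

By (7) and (6),
$$F(a)\star\eta=\big((\eta\circ S)\star(a\triangleright\varphi)\big)\circ S^{-1}=F(\lambda_\eta(a)).$$
The second formula in (8) is a case of (4). Applying $\widehat\varphi$ to (8) gives (9), by (2) and $\varepsilon\circ S=\varepsilon$. The pairing $(a,\eta)\mapsto\eta(a)$ is non-degenerate, so (9) shows that $\widehat\varphi$ is faithful. In particular, the product is non-degenerate. $\blacksquare$

The dual does not depend on the choice of $\varphi$:

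**2.5 Corollary.** Every left integral $\varphi'$ is a multiple of $\varphi$.

**Proof:** Given $x\in A$, use $(\dagger)$ to find $u\in A$ with $F(u)\star F(x)=F(x)$. By (8), $x=\lambda_{F(x)}(u)$. By (4), $F(x)=(\varphi\circ S^{-1})\triangleleft S(x)$, so that $F(x)(1)=\varphi(x)$. Now (3) gives $\varphi'(x)=\varphi(x)\varphi'(u)$. Hence $\varphi'$ vanishes on the kernel of $\varphi$. $\blacksquare$

## 3. The dual and the bidual

We regard elements of $\widehat A\otimes\widehat A$ as bilinear forms on $A$. The coproduct of $\omega$ should be the form $\omega(xy)$. The following lemma contains all four regularity conditions for it.

**3.1 Lemma.** Let $\omega,\eta\in\widehat A$, and let $P$ be $\lambda_\eta$ or $\rho_\eta$. Then the forms $\omega(P(x)y)$ and $\omega(xP(y))$ belong to $\widehat A\otimes\widehat A$.

**Proof:** We claim that, for $a\in A$, each of the maps $x\mapsto aP(x)$ and $x\mapsto P(x)a$ is a finite sum $x\mapsto\sum\eta_i(x)c_i$ with $\eta_i\in\widehat A$ and $c_i\in A$.

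Write $\eta=\varphi\triangleleft b$. By (H5), $\rho_\eta(x)=S((\iota\otimes\varphi)(\Delta(b)(1\otimes x)))$. With $\Delta(b)(S^{-1}(a)\otimes1)=\sum p_i\otimes q_i$ we get
$$a\,\rho_\eta(x)=\sum\varphi(q_ix)\,S(p_i).$$
Expanding $(S^{-1}(a)\otimes1)\Delta(b)$ instead gives the same formula for $\rho_\eta(x)a$. This proves the claim for $\rho_\eta$. By (7) and (1) we have $\lambda_\eta=S\circ\rho_{\eta\circ S}\circ S^{-1}$. As $S$ is an anti-automorphism and $\widehat A\circ S^{-1}=\widehat A$, the claim for $\lambda_\eta$ follows.

For the first form, write $\omega=\varphi\triangleleft a$. Then $\omega(P(x)y)=\varphi(aP(x)y)=\sum\eta_i(x)\varphi(c_iy)$. For the second form, write $\omega=a\triangleright\varphi$ and expand $P(y)a$. $\blacksquare$

**3.2 Proposition.** There is a unique linear map $\widehat\Delta:\widehat A\to M(\widehat A\otimes\widehat A)$ which satisfies (H1) and
$$\begin{aligned}
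\big((\eta\otimes1)\widehat\Delta(\omega)\big)(x,y)&=\omega(\lambda_\eta(x)y), &\quad \big(\widehat\Delta(\omega)(\eta\otimes1)\big)(x,y)&=\omega(\rho_\eta(x)y),\\
\big((1\otimes\eta)\widehat\Delta(\omega)\big)(x,y)&=\omega(x\lambda_\eta(y)), &\quad \big(\widehat\Delta(\omega)(1\otimes\eta)\big)(x,y)&=\omega(x\rho_\eta(y)).
\end{aligned}\tag{10}$$

**Proof:** Let $B$ be $\widehat A$ with a unit $1$ adjoined, and put $\lambda_1=\rho_1=\iota$. By (1), associativity of $\star$ says that $\lambda$ is an anti-representation of $B$ on $A$, that $\rho$ is a representation, and that the two commute. So the bilinear forms $\Omega$ on $A$ make up a $B\otimes B$-bimodule under
$$(\eta\otimes\eta')\Omega=\Omega\circ(\lambda_\eta\otimes\lambda_{\eta'}),\qquad \Omega(\eta\otimes\eta')=\Omega\circ(\rho_\eta\otimes\rho_{\eta'}).$$
On $\widehat A\otimes\widehat A$ these actions are the ordinary products.

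Take $\Omega(x,y)=\omega(xy)$. By Lemma 3.1, its products with $\eta\otimes1$ and $1\otimes\eta$, on either side, lie in $\widehat A\otimes\widehat A$ when $\eta\in\widehat A$. The same then holds for its products with elements of $\widehat A\otimes\widehat A$. By the bimodule laws, $\Omega$ therefore acts as a multiplier $\widehat\Delta(\omega)$ satisfying (10). Any one of these formulas determines the multiplier. $\blacksquare$

By (1), the first and the last formula in (10) are those of [D-VD, Definition 3.5]. So $(\widehat A,\widehat\Delta)$ is the dual considered there, and we can prove the main result.

**3.3 Theorem (duality).** The pair $(\widehat A,\widehat\Delta)$ is an algebraic quantum hypergroup, with counit $\widehat\varepsilon$, left integral $\widehat\varphi$ and antipode $\widehat S$. If $(A,\Delta)$ is a $^*$-algebraic quantum hypergroup, then so is $(\widehat A,\widehat\Delta)$, for the involution $\omega^*(x)=\overline{\omega(S(x)^*)}$.

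**Proof:** After Propositions 2.4 and 3.2, only the identities in (H2)–(H5) and the involution remain. We use that $((\iota\otimes\theta)\xi)(x)=\theta(\xi(x,\cdot\,))$ for $\xi\in\widehat A\otimes\widehat A$ and any functional $\theta$ on $\widehat A$, and similarly for $\theta\otimes\iota$.

*Coassociativity.* Take $\eta,\omega,\eta'$ in the roles of $a,b,c$. By (10), both sides of (H2) have the value $\omega(\lambda_\eta(x)\,y\,\rho_{\eta'}(z))$ at $(x,y,z)$.

*Counit.* By (10),
$$(\iota\otimes\widehat\varepsilon)\big((\eta\otimes1)\widehat\Delta(\omega)\big)(x)=\widehat\varepsilon(\omega\triangleleft\lambda_\eta(x))=\omega(\lambda_\eta(x))=(\eta\star\omega)(x),$$
$$(\widehat\varepsilon\otimes\iota)\big(\widehat\Delta(\omega)(1\otimes\eta)\big)(y)=\widehat\varepsilon(\rho_\eta(y)\triangleright\omega)=\omega(\rho_\eta(y))=(\omega\star\eta)(y).$$

*Left invariance.* By (10), (9) and (2),
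$$(\iota\otimes\widehat\varphi)\big((\eta\otimes1)\widehat\Delta(\omega)\big)(x)=\widehat\varphi(\omega\triangleleft\lambda_\eta(x))=\eta(x)\,\widehat\varphi(\omega).$$

*Antipode.* Let $\omega=F(a)$. By (10), (8) and (9), the two sides of (H5), evaluated at $x$, are
$$(\iota\otimes\widehat\varphi)\big(\widehat\Delta(\omega)(1\otimes\eta)\big)(S(x))=\widehat\varphi\big((\omega\triangleleft S(x))\star\eta\big)=\widehat\varphi(F(xa)\star\eta)=\eta(xa),$$
$$(\iota\otimes\widehat\varphi)\big((1\otimes\omega)\widehat\Delta(\eta)\big)(x)=\widehat\varphi\big(F(a)\star(\eta\triangleleft x)\big)=\eta(xa).$$

*The involution.* Put $\bar f(x)=\overline{f(x^*)}$, so that $\omega^*=\bar\omega\circ S$. As $\Delta$ is a $^*$-map, we have $\lambda_{\bar f}(x^*)=\lambda_f(x)^*$, and likewise for $\rho$. So $\bar\varphi$ is a left integral, hence a non-zero multiple of $\varphi$ by Corollary 2.5. Since $\overline{a\triangleright\varphi}=\bar\varphi\triangleleft a^*$, the space $\widehat A$ is stable under $\omega\mapsto\bar\omega$, and so under $\omega\mapsto\omega^*$. Moreover $\overline{\omega\star\eta}=\bar\omega\star\bar\eta$, and (7) gives $(\omega\star\eta)^*=\eta^*\star\omega^*$.

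Take complex conjugates in (5) with $f=\bar\omega$. After renaming the variables we get
$$\varphi(\lambda_\omega(a)b)=\varphi\big(a\,\lambda_{\overline{\omega^*}}(b)\big).$$
By (5), the right side equals $\varphi(\lambda_{\omega^{**}}(a)b)$. Hence $\omega^{**}=\omega$ by (2), and $\widehat A$ is a $^*$-algebra.

Let $J(x)=S(x)^*$. This map is multiplicative, and the two properties of the involution just proved say that $J^2=\iota$ and $\rho_\eta\circ J=J\circ\lambda_{\eta^*}$. Therefore
$$\big(\widehat\Delta(\omega)(1\otimes\eta)\big)^*(x,y)=\overline{\omega\big(J(x)\,\rho_\eta(J(y))\big)}=\omega^*(x\lambda_{\eta^*}(y)).$$
The last expression is $\big((1\otimes\eta^*)\widehat\Delta(\omega^*)\big)(x,y)$. So $\widehat\Delta(\omega)^*=\widehat\Delta(\omega^*)$. $\blacksquare$

Everything above now applies to $(\widehat A,\widehat\Delta)$ as well, and we keep the same notation for its slice maps and convolution.

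**3.4 Theorem (biduality).** The formula $\Gamma(a)(\omega)=\omega(a)$ defines an isomorphism $\Gamma$ of algebraic quantum hypergroups from $(A,\Delta)$ onto $(\widehat{\widehat A},\widehat{\widehat\Delta})$. In the involutive case, $\Gamma$ preserves the involution.

**Proof:** The first formula in (9) says that $\Gamma(a)=\widehat\varphi\triangleleft F(a)$. So $\Gamma$ is a linear bijection onto $\widehat\varphi\triangleleft\widehat A$, which is the dual of $\widehat A$ by Proposition 2.2.

By (10), $(\Gamma(a)\otimes\iota)(\widehat\Delta(\omega)(1\otimes\eta))=(\omega\triangleleft a)\star\eta$. This means that $\lambda_{\Gamma(a)}(\omega)=\omega\triangleleft a$. Hence
$$(\Gamma(a)\star\Gamma(b))(\omega)=(\omega\triangleleft a)(b)=\Gamma(ab)(\omega),$$
and, by (10) for the bidual,
$$\big((\Gamma(a)\otimes1)\widehat{\widehat\Delta}(\Gamma(b))\big)(\omega,\eta)=\big((\omega\triangleleft a)\star\eta\big)(b)=(\omega\otimes\eta)\big((a\otimes1)\Delta(b)\big).$$
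So $\Gamma$ preserves the product and the coproduct. It also preserves the counit and the antipode, since $\Gamma(a)(1)=\widehat\varphi(F(a))=\varepsilon(a)$ and $\Gamma(a)\circ\widehat S=\Gamma(S(a))$. By Corollary 2.5, the left integrals correspond up to a scalar.

In the involutive case, $J^2=\iota$ gives $S(J(a))=a^*$. Therefore
$$\Gamma(a)^*(\omega)=\overline{(\omega\circ S)^*(a)}=\omega(S(J(a)))=\Gamma(a^*)(\omega).\qquad\blacksquare$$

## 4. Concluding remarks

The logical order of [D-VD] is reversed here. The modular automorphism, a prerequisite there, is a consequence of Proposition 2.2. Indeed, $\varphi\triangleleft a=\sigma(a)\triangleright\varphi$ defines a linear bijection $\sigma$ of $A$ with $\varphi(ab)=\varphi(b\sigma(a))$, and faithfulness makes it multiplicative. The finer relations between the modular data of $A$ and $\widehat A$, such as Radford's formula [D-VD, Section 4], are separate results that we have not reproved.

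The proof also shows how duality exchanges the axioms. Left invariance of $\varphi$ makes $\widehat\varepsilon$ multiplicative, through (3). Multiplicativity of $\varepsilon$ makes $\widehat\varphi$ left invariant, through (9). Apart from the statements about involutions, every step is valid over an arbitrary field.
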